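\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1}\quad}{\hfill$\Box$\bigskip}

\begin{document}

\title{\textbf{Extrema of graph eigenvalues via signed lines}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $c_k$ be the supremum of $\lambda_k(G)/n$ over graphs $G$ of order
$n\geq k$. In response to a question of Hong, Nikiforov proved that
\[
\frac{1}{2\sqrt{k-1}+\sqrt[3]{k}}<c_k\leq\frac{1}{2\sqrt{k-1}}
\]
for all large $k$. His lower bound rests on Taylor's strongly regular graphs.

We give a simpler proof. Our vertices are the $(0,\pm1)$-vectors supported on
the lines of an affine plane, and the eigenvectors are the coordinates. As in
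the original, a theorem on prime gaps is used to round $\sqrt{k-1}$ up to a
prime. For the asymptotics $c_k\sim1/(2\sqrt{k})$ we do not need even that.
\end{abstract}

\section{Introduction}

\textit{What fraction of the order of a graph can its $k$'th largest
eigenvalue reach?}\medskip

The question goes back to Hong \cite{Hon93}. Write $c_k$ for the supremum of
this fraction. A short trace argument gives $c_k\leq1/(2\sqrt{k-1})$, and the
main theorem of Nikiforov \cite[Theorem 2.9]{Nik15} shows that this bound is
asymptotically tight:\medskip

\emph{For all sufficiently large $k$,}
\begin{equation}
c_k>\frac{1}{2\sqrt{k-1}+\sqrt[3]{k}},\label{main}
\end{equation}
\emph{and the same bound holds for the negative of the $(k-1)$'th smallest
eigenvalue.}\medskip

Much has been learned since. Linz \cite{Lin23} improved the lower bounds for
small $k$. Sivashankar, Tang, and Wakhare \cite{STW26} sharpened the upper
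bound, and their bound is exact for $k=2,3,4,8,24$. Lu \cite{Lu26} determined
the analogous constant for singular values for all $k\geq17$. However, we know
of no proof of (\ref{main}) in the literature besides the original one, which
is also the one recounted in \cite{STW26}.

That proof starts from the strongly regular graphs of Taylor \cite{Tay77},
which are obtained from Hermitian forms over $\mathbb{F}_{q^2}$ by means of
quadratic characters, unitary groups, and regular two-graphs. It computes
their spectra from their parameters, passes to closed blowups of their
complements, and chooses $q$ by the theorem of Baker, Harman, and Pintz
\cite{BHP01}.

We shall use the following graph instead. A vertex is a line of the plane
$\mathbb{F}_q^2$ with a sign attached to each of its points. Two vertices are
adjacent if their lines cross and carry the same sign at the crossing. Regard
the vertices as vectors indexed by the points of the plane. When the neighbors
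of a vertex $\mathbf{x}$ are added up, all signs off the line of $\mathbf{x}$
cancel, and so
\[
\sum_{\mathbf{y}\sim\mathbf{x}}\mathbf{y}=q2^{q-1}\,\mathbf{x}.
\]
Thus each of the $q^2$ coordinates is an eigenvector. As there are
$q(q+1)2^q$ vertices, we obtain $c_{q^2+1}\geq1/(2q+2)$. This computation
replaces Taylor's theorem, the theory of strongly regular graphs, and the
blowups.

One nonelementary ingredient remains. To get the term $\sqrt[3]{k}$ in
(\ref{main}) we still need a prime close to $\sqrt{k-1}$, and we take it from
Ingham's theorem of 1937 \cite{Ing37}, which would have sufficed in
\cite{Nik15} as well. On the other hand, our construction does not require a
field. Running it modulo a suitable integer, we prove that
$c_k\sim1/(2\sqrt{k})$ without any fact about the distribution of primes.

The idea of placing signs on the lines of a design is not ours. With signs
taken from Hadamard matrices, it underlies the graphs of Goethals and Seidel
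\cite{GoSe70}, the Steiner frames of Fickus, Mixon, and Tremain \cite{FMT12},
and the mutually unbiased bases of Wocjan and Beth \cite{WoBe05}. The last of
these is the closest to our construction, and it has recently been adapted to
a MaxCut problem in \cite{MC26}. Turning vectors into a graph by the signs of
their inner products is also standard; see \cite{STW26} for its use in Hong's
problem. Our contribution is to apply signed lines to (\ref{main}) and to
admit \emph{all} signings, which dispenses with Hadamard matrices and reduces
the spectral analysis to one cancellation.\medskip

Section \ref{Hp} states the bounds, Section \ref{Bg} gathers the background,
and Section \ref{Pf} contains the deferred proofs. Section \ref{Mx} restates
the outcome for $(-1,1)$-matrices. The proof of (\ref{main}) consists of
Proposition \ref{reg} and Section \ref{core}; the other results are
by-products.

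\section{\label{Hp}Bounds for Hong's problem}

For a graph $G$ of order $n$, let $\lambda_1(G)\geq\cdots\geq\lambda_n(G)$ be
its adjacency eigenvalues, and let
$\lambda_1^{\ast}(G)\geq\cdots\geq\lambda_n^{\ast}(G)$ be their absolute
values, rearranged. Set
\[
c_k=\sup\frac{\lambda_k(G)}{n},\qquad
c_{-k}=\sup\frac{-\lambda_{n-k+1}(G)}{n},\qquad
c_k^{\ast}=\sup\frac{\lambda_k^{\ast}(G)}{n},
\]
where $G$ runs over all graphs of order $n\geq k$. In \cite{Nik15}, $c_{-k}$
is defined with $|\lambda_{n-k+1}(G)|$. We keep the sign in order to discard
small graphs for which this eigenvalue is positive. A lower bound on our
$c_{-k}$ clearly holds for that version too.

\subsection{The upper bound}

For completeness, we recall Theorem 2.6 of \cite{Nik15} with Nikiforov's
argument.

\begin{theorem}
\label{ub}If $k\geq2$, then none of $c_k$, $c_{-k+1}$, and $c_k^{\ast}$
exceeds $1/(2\sqrt{k-1})$.
\end{theorem}

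\begin{proof}
If $G$ has order $n$ and average degree $d$, then $\lambda_1(G)\geq d$, and so
\[
\lambda_2^2(G)+\cdots+\lambda_n^2(G)=nd-\lambda_1^2(G)\leq nd-d^2\leq n^2/4.
\]
Let $\mu$ be any of $\lambda_k(G)$, $-\lambda_{n-k+2}(G)$, and
$\lambda_k^{\ast}(G)$. If $\mu>0$, then at least $k-1$ terms on the left are
at least $\mu^2$. Hence $(k-1)\mu^2\leq n^2/4$.
\end{proof}

\subsection{Lower bounds from signed lines}

The theorems of this subsection are proved in Section \ref{Pf}. The graph
described in the introduction gives the first one.

\begin{theorem}
\label{aff}If $q$ is a prime power and $2\leq k\leq q^2+1$, then
\[
c_k\geq\frac{1}{2q+2}\quad\text{and}\quad c_{-k+1}\geq\frac{1}{2q+2}.
\]
\end{theorem}

A suitable choice of $q$ yields Nikiforov's theorem in its original form.

\begin{theorem}
\label{thmain}For all sufficiently large $k$,
\[
c_k>\frac{1}{2\sqrt{k-1}+\sqrt[3]{k}}\quad\text{and}\quad
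c_{-k+1}>\frac{1}{2\sqrt{k-1}+\sqrt[3]{k}}.
\]
\end{theorem}

The next bound has a weaker error term, but its proof makes no use of primes.

\begin{theorem}
\label{free}If $k\geq3$ and $r\geq2$ are integers, then
\[
\min\{c_k,c_{-k+1}\}>\frac{1-1/r}{2(\sqrt{k-1}+r!)}.
\]
Consequently, $2\sqrt{k}\,c_k\rightarrow1$ and
$2\sqrt{k}\,c_{-k}\rightarrow1$ as $k\rightarrow\infty$.
\end{theorem}

We also recover the explicit bounds of \cite[Theorem 2.10]{Nik15}.

\begin{theorem}
\label{expl}If $k\geq6$, then $\min\{c_k,c_{-k+1}\}>1/(4\sqrt{k-1})$. If
$k\geq5$, then $\min\{c_k,c_{-k+1}\}\geq1/(k-1/2)$.
\end{theorem}

For $k=q^2-q+1$, with $q$ an odd prime power, Taylor's graphs allow one to
replace $\sqrt[3]{k}$ by $1$; see \cite[Theorem 2.8]{Nik15}. We do not reprove
this for those particular $k$, but signed lines give the same inequality along
another infinite sequence.

\begin{theorem}
\label{proj}If $q\geq3$ is a prime power and $k=q^2+q+2$, then
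\[
\min\{c_k,c_{-k+1}\}>\frac{1}{2\sqrt{k-1}+1}.
\]
\end{theorem}

Between such special values of $k$, both constructions lose accuracy through
rounding, which suggests a question.

\begin{question}
Is $1/c_k-2\sqrt{k-1}$ bounded as $k\rightarrow\infty$?
\end{question}

\subsection{A lower bound on $c_k^{\ast}$}

The same cancellation gives the bound on singular values in
\cite[Theorem 2.27]{Nik15}. The graph below is a variant of Kharaghani's
construction \cite{Kha85} used there, with no Latin square and no Hadamard
matrix. Sharper results are in \cite{Lu26}.

\begin{theorem}
If $k\geq2$, then
\[
c_k^{\ast}\geq\frac{1}{2\lceil\sqrt{k-1}\,\rceil}>\frac{1}{2\sqrt{k-1}+2}.
\]
In particular, $c_k^{\ast}=1/(2\sqrt{k-1})$ whenever $k-1$ is a square.
\end{theorem}

\begin{proof}
Let $s=\lceil\sqrt{k-1}\,\rceil$. On the set $[s]\times\{-1,1\}^s$, where
$[s]=\{1,\ldots,s\}$, join $(i,\mathbf{x})$ to $(j,\mathbf{y})$ if $x_j=-y_i$.
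This gives a loopless graph $G$ of order $n=s2^s$, regular of degree $n/2$.
Let $A$ be its adjacency matrix.

For $a,b\in[s]$, let $f_{a,b}(i,\mathbf{x})$ be $x_b$ if $i=a$, and $0$
otherwise. These $s^2$ functions are orthogonal to one another and to the
constants, and
\[
(Af_{a,b})(i,\mathbf{x})=\sum_{\mathbf{y}:\ y_i=-x_a}y_b
=-2^{s-1}f_{b,a}(i,\mathbf{x}).
\]
Hence $A^2f_{a,b}=4^{s-1}f_{a,b}$. Counting also the eigenvalue $n/2$, we get
$\lambda_k^{\ast}(G)\geq\lambda_{s^2+1}^{\ast}(G)\geq2^{s-1}=n/(2s)$. The last
assertion follows from Theorem \ref{ub}.
\end{proof}

\section{\label{Bg}Notation and background}

The adjacency matrix of $G$ is denoted by $A(G)$ and acts on real functions on
the vertices. The symbols $I$, $J$, and $\mathbf{j}$ stand for the identity
matrix, the all ones matrix, and the all ones vector.

\subsection{Regular graphs and their complements}

\begin{proposition}
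\label{reg}Let $G$ be a regular graph of order $n$. Suppose that $G$ has $v$
linearly independent eigenvectors orthogonal to $\mathbf{j}$, all with
eigenvalue $\theta\geq0$. If $2\leq k\leq v+1$, then
$\min\{c_k,c_{-k+1}\}\geq\theta/n$.
\end{proposition}

Indeed, $\mathbf{j}$ is one more eigenvector, and it belongs to
$\lambda_1(G)$; hence $\lambda_k(G)\geq\theta$. The same $v$ vectors are
eigenvectors of $A(\overline{G})=J-I-A(G)$ with eigenvalue $-1-\theta$; hence
$\lambda_{n-k+2}(\overline{G})\leq-1-\theta$.

\subsection{Configurations}

A $(v,b,r,s)$\emph{-configuration} consists of $v$ \emph{points} and $b$ sets
of points, called \emph{lines}, such that each point lies on $r\geq2$ lines,
each line has $s\geq2$ points, and two distinct lines have at most one point
in common. For example, the affine plane $\mathbb{F}_q^2$ is a
$(q^2,\,q^2+q,\,q+1,\,q)$-configuration.

\subsection{Primes}

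For Theorem \ref{thmain} we use the theorem of Ingham \cite{Ing37}:\medskip

\emph{If $\alpha>5/8$ is fixed and $x$ is sufficiently large, then the
interval $[x,x+x^{\alpha}]$ contains a prime.}\medskip

For Theorem \ref{expl} we use Bertrand's postulate: for each integer $h\geq2$
there is a prime $q$ with $h<q<2h$.

\section{\label{Pf}Proofs of the lower bounds}

\subsection{\label{core}Proofs of Theorems \ref{aff} and \ref{thmain}}

Given a $(v,b,r,s)$-configuration with point set $P$, define its \emph{graph
of signed lines} $G$ as follows. The vertices are the vectors
$\mathbf{x}\in\{-1,0,1\}^P$ whose support is a line, so $G$ has order
$n=b2^s$. Two vertices $\mathbf{x}$ and $\mathbf{y}$ are adjacent if their
supports are distinct lines with a common point $p$, and $x_p=y_p$.

\begin{lemma}
\label{key}The graph $G$ is regular. The $v$ functions $f_p(\mathbf{x})=x_p$,
$p\in P$, are eigenvectors of $G$ with eigenvalue $(r-1)2^{s-1}$, orthogonal
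to one another and to $\mathbf{j}$. Consequently,
\begin{equation}
\min\{c_k,c_{-k+1}\}\geq\frac{r-1}{2b}\qquad\text{for }2\leq k\leq v+1.
\label{conf}
\end{equation}
\end{lemma}

\begin{proof}
Fix a vertex $\mathbf{x}$ with support $L$. A neighbor $\mathbf{y}$ of
$\mathbf{x}$ is specified by choosing a point $p\in L$, one of the $r-1$ lines
$M\neq L$ through $p$, and arbitrary signs on $M\setminus\{p\}$; the sign at
$p$ must be $x_p$. Each neighbor arises exactly once, because $M$ meets $L$
only in $p$. Thus $G$ is regular of degree $s(r-1)2^{s-1}$.

For fixed $p$ and $M$ the arbitrary signs cancel, so the corresponding
$2^{s-1}$ neighbors add up to $2^{s-1}x_p\mathbf{e}_p$, where $\mathbf{e}_p$
is the unit vector at $p$. Therefore,
\[
\sum_{\mathbf{y}\sim\mathbf{x}}\mathbf{y}
=(r-1)2^{s-1}\sum_{p\in L}x_p\mathbf{e}_p=(r-1)2^{s-1}\,\mathbf{x}.
\]
Read coordinate by coordinate, this says that $A(G)f_p=(r-1)2^{s-1}f_p$ for
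every $p\in P$.

Each $f_p$ is nonzero, since $p$ lies on a line. Reversing the sign at $p$ is
a permutation of the vertices that negates $f_p$ and preserves $\mathbf{j}$
and every other $f_{p'}$. Hence $f_p$ is orthogonal to all of them. Now
(\ref{conf}) follows from Proposition \ref{reg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{aff}]
Apply (\ref{conf}) to the affine plane $\mathbb{F}_q^2$, for which $v=q^2$,
$r-1=q$, and $b=q(q+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}]
For large $k$, Ingham's theorem with $\alpha=0.64$ gives a prime $q$ such that
$\sqrt{k-1}\leq q\leq\sqrt{k-1}+k^{0.32}$. Then $k\leq q^2+1$ and, for large
$k$,
\[
2q+2\leq2\sqrt{k-1}+2k^{0.32}+2<2\sqrt{k-1}+\sqrt[3]{k}.
\]
Theorem \ref{aff} gives both inequalities.
\end{proof}

\subsection{Proofs of Theorems \ref{free}, \ref{expl}, and \ref{proj}}

\begin{proof}[Proof of Theorem \ref{free}]
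We use the classical cyclic construction of orthogonal Latin squares. Let $m$
be the least integer with $m\geq\sqrt{k-1}$ and $m\equiv1\pmod{r!}$. Then
$r<m<\sqrt{k-1}+r!$. Take $(\mathbb{Z}/m\mathbb{Z})^2$ as the set of points,
and take as lines the sets
\[
\{(t,at+c):t\in\mathbb{Z}/m\mathbb{Z}\},\qquad
a\in\{0,\ldots,r-1\},\quad c\in\mathbb{Z}/m\mathbb{Z}.
\]
The lines of one slope partition the points. The difference of two distinct
slopes divides $r!$, so it is invertible modulo $m$; hence lines of different
slopes meet exactly once. We have an $(m^2,rm,r,m)$-configuration, and
(\ref{conf}) gives the lower bound $(1-1/r)/(2m)$, as required.

For the limits, let $k\rightarrow\infty$ and then $r\rightarrow\infty$, and
compare with Theorem \ref{ub}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{expl}]
Let $k\geq6$, and let $h\geq2$ be the largest integer smaller than
$\sqrt{k-1}$. Choose a prime $q$ with $h<q<2h$. Then $q\geq\sqrt{k-1}$ and
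$2q+2\leq4h<4\sqrt{k-1}$, so Theorem \ref{aff} gives the first bound.

For the second bound we use closed blowups of rook's graphs. For $k=5$ this is
the example in \cite{Nik15}, and Linz \cite{Lin23} uses Johnson graphs in the
same way. Let $a=\lfloor k/2\rfloor+1$, so that $2a-2\leq k\leq2a-1$. Join two
distinct elements of $[a]\times[a]\times[t]$ if they agree in the first or the
second coordinate. This graph is regular. The nonzero functions of sum zero
that depend only on the first coordinate, or only on the second, are
eigenvectors with eigenvalue $(a-1)t-1$, and they span a space of dimension
$2a-2$. Applying Proposition \ref{reg} and letting $t\rightarrow\infty$, we get
\[
\min\{c_k,c_{-k+1}\}\geq(a-1)/a^2.
\]
If $k=5$, the right side is $2/9=1/(k-1/2)$. If $k\geq6$, then $a\geq4$ and
\[
(a-1)(k-1/2)\geq(a-1)(2a-5/2)=a^2+(a-4)(a-1/2)+1/2>a^2,
\]
which finishes the proof.
\end{proof}

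\begin{proof}[Proof of Theorem \ref{proj}]
The projective plane over $\mathbb{F}_q$ is a $(v,v,q+1,q+1)$-configuration
with $v=q^2+q+1=k-1$. Take its graph of signed lines, and in addition join any
two distinct vertices that have the same support and a positive inner product.
The new graph is again regular, of order $n=v2^{q+1}$.

Put $C=\binom{q}{\lfloor q/2\rfloor}$, and fix a vertex $\mathbf{x}$ with
support $L$. We claim that the vertices $\mathbf{y}$ with support $L$ and
$\langle\mathbf{x},\mathbf{y}\rangle>0$, including $\mathbf{x}$ itself, add up
to $C\mathbf{x}$. To compute the coordinate $p\in L$ of the sum, pair the
signings of $L$ that differ only at $p$. A pair contributes $x_p$ if
$\sum_{u\in L\setminus\{p\}}x_uy_u\in\{0,1\}$, and contributes $0$ otherwise.
There are $C$ pairs of the first kind, which proves the claim.

By the claim and Lemma \ref{key}, the functions $f_p$ are eigenvectors of the
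new graph with eigenvalue $\theta=q2^q+C-1$. Since $C\geq q\geq3$, we have
$2^q\leq2+(q-1)C\leq(q+1)(C-1)$. Therefore,
\[
\frac{\theta}{n}\geq\frac{q+1/(q+1)}{2v}=\frac{1}{2q+2}>\frac{1}{2\sqrt{v}+1},
\]
and Proposition \ref{reg} applies.
\end{proof}

\section{\label{Mx}A restatement for symmetric $(-1,1)$-matrices}

As in \cite{Nik15}, let $d_k$ be the supremum of $\lambda_k(B)/n$ over
symmetric $(-1,1)$-matrices $B$ of order $n\geq k$. Since
$\operatorname{tr}B^2=n^2$, we have $d_k\leq1/\sqrt{k}$.

Let $G$ be the graph of signed lines of $\mathbb{F}_q^2$, and put $B=2A(G)-J$.
As $Jf_p=0$, Lemma \ref{key} shows that $n/(q+1)$ is an eigenvalue of $B$ with
multiplicity at least $q^2$. Thus $d_k\geq1/(q+1)$ for $k\leq q^2$. Taking a
prime $q$ between $\sqrt{k}$ and $\sqrt{k}+k^{0.32}$, we recover the matrix
form of Nikiforov's theorem: for all sufficiently large $k$,
\[
\frac{1}{\sqrt{k}+\sqrt[3]{k}}<d_k\leq\frac{1}{\sqrt{k}}.
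\]

\end{document}
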